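\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hermitian fixed subfields by interpolation]
{Smooth plane models of Galois subfields of Hermitian function fields by interpolation}
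\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=\F_{q^2}(x,y)$, $y^q+y=x^{q+1}$, be the Hermitian function field.
Ma and Wang gave generators and a smooth affine plane model for the fixed field
of every group of automorphisms of $H$ fixing the infinite place. For $p$-groups
their model equates an additive polynomial to an $\F_p$-quadratic one. We give a
short proof of this theorem. The one nonobvious invariant is the constant term
of the Lagrange polynomial through an orbit, and it has the required quadratic
shape in every characteristic. One averaging step then treats all groups at once.
We also show, without using the genus spectrum of the Galois quotients, that the
genus-two subfield found by Ma and Wang for $q=27$ is not isomorphic to a Galois
subfield.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and put $k=\F_{q^2}$. A function field of genus
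$g$ over $k$ is maximal when its number of rational places attains the Hasse--Weil
bound $q^2+1+2gq$. The basic example is the Hermitian function field $H=k(x,y)$,
$y^q+y=x^{q+1}$, with automorphism group $A\simeq\PGU(3,q)$. Maximality passes to
subfields \cite{Lachaud}, so every subgroup $G\le A$ gives a maximal function field
$H^G$, and one wants to know its genus and an equation for it.

Let $A(P_\infty)$ be the stabilizer of the pole $P_\infty$ of $x$. For
$G\le A(P_\infty)$ the genus of $H^G$ was computed by Garcia, Stichtenoth and Xing
\cite{GSX}; see also \cite{BMXY}. Equations were found for groups of prime order in
\cite{CKT}, and for groups of orders $p^2$ and $dp$ in \cite{GK,DG}. Ma and Wang
\cite{MW} then treated all subgroups of $A(P_\infty)$. In \cite{MW2} they obtained
plane models for all subgroups of $A$ by a short argument with norms and traces.
That argument does not recover the result of \cite{MW}, because its affine model is
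singular whenever $G$ is nonabelian and $H^G$ has genus at least two
\cite[Theorem~1.2]{MW2}.

Our purpose is to give a short proof of the main theorem of \cite{MW}, whose
lettering we keep. A polynomial in $t$ is \emph{additive} if it is a linear
combination of the monomials $t^{p^i}$, and \emph{$\F_p$-quadratic} if it is a linear
combination of the monomials $t^{p^i}$ and $t^{p^i+p^j}$.

\begin{theoremA}[Ma--Wang]
Let $G$ be any subgroup of $A(P_\infty)$. There are explicit $T,W\in H$ and an
explicit absolutely irreducible $F\in k[S,Y]$ such that
\[
 H^G=k(T,W),\qquad F(T,W)=0,
\]
and the affine curve $F=0$ is smooth. If $G$ is a $p$-group, then
$F=A_\Delta(Y)-\Psi(S)$ with $A_\Delta$ additive and $\Psi$ $\F_p$-quadratic. The fixed
field of any $p$-subgroup of $A$ is isomorphic to one of these fields.
\end{theoremA}

The proof in \cite{MW} has three constructions. The first solves a system of
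difference equations by a weighted sum (Section~4.2 there). The second solves the
same system again to obtain the quadratic shape, using a basis and separate formulas
for odd and even $p$ (Section~4.4). The third finds a cyclic complement in $G$,
conjugates it to diagonal form, and checks that the first solution is equivariant
(Sections~5.1 and~5.2).

We replace the first two by one observation: the interpolation polynomial through an
orbit depends only on the orbit, so its coefficients are invariants. Its constant term
is the generator we need, and it is already $\F_p$-quadratic. We replace the third by
projecting two invariants onto eigenspaces. Finally, we compute in the polynomial ring
$k[x,y]$, where
\[
 y^q+y-x^{q+1}=X^rF(T,W)
\]
for some $X\in k[x]$ and $r\ge0$. Thus $F$ inherits its irreducibility from the
Hermitian equation.

The subgroup data come from \cite{GSX}. The use of subspace polynomials, the general
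shape of the generators, the substitution $T=X^m$, $W=Z/X^r$ and the final degree count
come from \cite{MW}. Our invariant is an analogue for finite groups of the slice
formula for actions of the additive group, known as the Dixmier map; see \cite{vdE}.

Theorem~B of \cite{MW} is a supplement on abelian $p$-subgroups, and we do not revisit
it. We do reprove the principal application.

\begin{theoremC}[Ma--Wang]
For $q=27$, the field $H$ has a subfield $D$ of genus two which is isomorphic to no
$H^J$ with $J\le A$. The extension $H/D$ has degree $108$ and is separable but not
Galois.
\end{theoremC}

In \cite{MW} the nonexistence of $J$ is read off from the complete list of genera of
Galois quotients for $q=27$ \cite[Theorem~5.1]{MZ}. We give a direct argument in its
place. It adapts the normalizer method of Bartoli, Borges, Timpanella and Zini
\cite[Section~7]{BBTZ}, whose theorem concerns the larger members of a family
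beginning with $D$ and does not include $D$ itself.

Section~\ref{sec:data} fixes notation and recalls standard facts about additive
polynomials. Section~\ref{sec:interpolation} constructs the invariant, and
Section~\ref{sec:fixed} deduces Theorem~A. Section~\ref{sec:27} is needed only for
Theorem~C.

\section{Subgroup data and additive polynomials}
\label{sec:data}

\subsection{The decomposition group}

We regard $x,y$ as indeterminates and $H$ as the fraction field of $k[x,y]/(h)$, where
$h=y^q+y-x^{q+1}$. By Eisenstein's criterion at the prime $y$, the polynomial $h$ is
irreducible in $\bar k[x,y]$, and hence in $\bar k(x)[y]$. The group $A(P_\infty)$
consists of the substitutions
\[
 [a,b,c]\colon\quad x\mapsto ax+b,\qquad y\mapsto a^{q+1}y+ab^qx+c,
\]
with $a\in k^*$, $b,c\in k$ and $c^q+c=b^{q+1}$ \cite[Section~2]{GSX}. As an automorphism
of $k[x,y]$, the element $[a,b,c]$ multiplies $h$ by $a^{q+1}$. Composition is given by
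\begin{equation}\label{eq:law}
 [a,b,c][a',b',c']=[aa',\ a'b+b',\ a'^{\,q+1}c+a'b'^{\,q}b+c'].
\end{equation}

Fix $G\le A(P_\infty)$. Let $U$ be the kernel of the homomorphism $[a,b,c]\mapsto a$ on
$G$. The quotient $G/U$ is cyclic, of order $m$ prime to $p$. Put
\[
 V=\{b:[1,b,c]\in U\text{ for some }c\},\qquad
 \Delta=\{c:[1,0,c]\in U\},\qquad N=|V|.
\]
These two subgroups of $(k,+)$ are the image and the kernel of $[1,b,c]\mapsto b$ on
$U$. Hence $|G|=mN|\Delta|$, and for $[1,b,c]\in U$ the coset $c+\Delta$ is determined
by $b$.

\subsection{Additive and quadratic polynomials}

We use two classical facts \cite{Ore}. For a subgroup $E$ of $(k,+)$, the polynomial
$B_E(t)=\prod_{e\in E}(t-e)$ is additive. Every additive polynomial can be written as
$L\circ B_E+L_0$, with $L,L_0$ additive and $\deg L_0<|E|$. In particular, it agrees on
$E$ with an additive polynomial of degree less than $|E|$. Since $t^q+t$ vanishes on
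$\Delta$, its remainder for $E=\Delta$ is zero, and so
\begin{equation}\label{eq:A}
 t^q+t=A_\Delta(B_\Delta(t)),\qquad
 A_\Delta(t)=\sum_i\alpha_it^{p^i},\qquad \alpha_0\ne0.
\end{equation}

A polynomial in $s,t$ is \emph{biadditive} if it is additive in each variable, that is,
a linear combination of the $s^{p^i}t^{p^j}$. Write
$\partial f(s,t)=f(s+t)-f(s)-f(t)$. The next lemma is the familiar characterization of
Dembowski--Ostrom polynomials; compare \cite{CM}.

\begin{lemma}\label{lem:polar}
A polynomial $f\in k[t]$ is $\F_p$-quadratic if and only if $\partial f$ is biadditive.
\end{lemma}

\begin{proof}
Since $\partial t^n$ is homogeneous of degree $n$, we may assume that $f=t^n$. This is
$\F_p$-quadratic exactly when the base-$p$ digits of $n$ have sum $1$ or $2$, and then
$\partial f$ is biadditive. If $n=0$, then $\partial f=-1$. If the digit sum is at least
$3$, Lucas' theorem shows that $\partial f$ contains a term $s^jt^{n-j}$ in which $j$ has
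digit sum $2$. In these two cases $\partial f$ is not biadditive.
\end{proof}

\section{An invariant of the Sylow \texorpdfstring{$p$}{p}-subgroup}
\label{sec:interpolation}

An element $[1,b,c]\in U$ fixes $X_0=B_V(x)$. It adds to $B_\Delta(y)$ the polynomial
$B_\Delta(b^qx+c)$, which depends only on $b$. By Lagrange interpolation on $V$, there is
a unique $\lambda\in k[s,x]$ of degree less than $N$ in $s$ such that
\[
 \lambda(b,x)=B_\Delta(b^qx+c)\qquad\text{for all }[1,b,c]\in U.
\]
Define
\begin{equation}\label{eq:Z0}
 Z_0=B_\Delta(y)+\lambda(-x,x).
\end{equation}

\begin{proposition}\label{prop:invariant}
The polynomial $Z_0$ has the following properties.
\begin{enumerate}
\item It is fixed by $U$.
\item Its summand $\lambda(-x,x)$ is $\F_p$-quadratic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The polynomial $P(t)=B_\Delta(y)+\lambda(t-x,x)$, with coefficients in $k[x,y]$, has
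degree less than $N$ and satisfies
\[
 P(g(x))=g(B_\Delta(y))\qquad(g\in U).
\]
These conditions determine $P$, because $g(x)$ takes $N$ distinct values. Applying an
element of $U$ only permutes the conditions. Hence $U$ fixes the coefficients of $P$,
and in particular $P(0)=Z_0$.

(2) Write $\lambda(s,x)=\beta(s,x)+\mu(s)$, where $\beta$ interpolates $B_\Delta(b^qx)$
and $\mu$ interpolates $B_\Delta(c)$. We obtain $\beta$ from $B_\Delta(s^qx)$ by replacing
each $s^{p^i}$ with the additive polynomial of degree less than $N$ that agrees with it
on $V$. So $\beta$ is biadditive. By \eqref{eq:law},
\[
 \partial\mu(b,b')=B_\Delta(b\,b'^{\,q})\qquad(b,b'\in V).
\]
As $\partial\mu$ has degree less than $N$ in each variable, it is obtained from
$B_\Delta(st^q)$ by the same replacement in both variables. So $\partial\mu$ is
biadditive too. By Lemma~\ref{lem:polar}, $\mu$ is $\F_p$-quadratic, and therefore so is
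$\beta(-x,x)+\mu(-x)$.
\end{proof}

\begin{remark}
Choose $[1,b,c_b]\in U$ for each $b\in V$. Lagrange's formula gives
\[
 Z_0=B_\Delta(y)+\frac1{B_V'(0)}\sum_{b\in V}\frac{B_V(x)}{x+b}\,B_\Delta(b^qx+c_b).
\]
The first invariant of \cite{MW} is a sum of the same kind, with weights $(x+b)^{N-1}$
in place of $B_V(x)/(x+b)$. Both are instances of the additive form of Hilbert's
Theorem~90. It is the choice of the Lagrange weights that gives the proof of part~(2).
\end{remark}

\section{Fixed subfields of all subgroups of the decomposition group}
\label{sec:fixed}

\subsection{The generators and their equation}

Choose $\gamma\in G$ generating $G/U$, and let $a$ be its first coordinate. Thus $a$ has
order $m$. Let $r$ be the remainder of $q+1$ on division by $m$, so that $a^{q+1}=a^r$.
Put
\begin{equation}\label{eq:generators}
 X=\frac1m\sum_{i=0}^{m-1}a^{-i}\gamma^i(X_0),\quad
 Z=\frac1m\sum_{i=0}^{m-1}a^{-ri}\gamma^i(Z_0),\quad
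 T=X^m,\quad W=\frac Z{X^r}.
\end{equation}
Since $U$ is normal in $G$ and contains $\gamma^m$, the polynomials $X,Z$ are fixed by
$U$, and $\gamma(X)=aX$, $\gamma(Z)=a^rZ$. Hence $G$ fixes $T$ and $W$.

\begin{lemma}\label{lem:identity}
There are $\kappa\in k$ and polynomials $\Theta,\Psi$ over $k$ such that
\begin{equation}\label{eq:identity}
 X=B_V(x)+\kappa,\qquad Z=B_\Delta(y)-\Theta(x),\qquad h=A_\Delta(Z)-\Psi(X).
\end{equation}
The coefficients $\psi_j$ of $\Psi$ are the successive remainders obtained on dividing
$x^{q+1}-A_\Delta(\Theta(x))$ repeatedly by $X$.
\end{lemma}

\begin{proof}
Conjugation by $\gamma$ gives $aV=V$ and $a^r\Delta=\Delta$, by \eqref{eq:law}. Hence
$B_V(at)=aB_V(t)$ and $B_\Delta(a^rt)=a^rB_\Delta(t)$: in each case the two sides have the
same simple roots and the same linear term. So the summands in \eqref{eq:generators} lie
in $B_V(x)+k$ and in $B_\Delta(y)+k[x]$, respectively, and so do their averages.

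By \eqref{eq:A}, the $U$-invariant polynomial $A_\Delta(Z)-h$ equals
$x^{q+1}-A_\Delta(\Theta(x))$. Expand it as $\sum_j\psi_j(x)X^j$ with $\deg\psi_j<N$. The
expansion is unique, so each $\psi_j$ is invariant under translation by $V$. Then
$\psi_j-\psi_j(0)$ has $N$ roots, and $\psi_j$ is constant.
\end{proof}

By \eqref{eq:identity}, $X$ and $Z$ are algebraically independent. Since $\gamma(h)=a^rh$,
each monomial occurring in $A_\Delta(Z)-\Psi(X)$ is multiplied by $a^r$ under $\gamma$.
Thus $rp^i\equiv r\pmod m$ if $\alpha_i\ne0$, and $j\equiv r\pmod m$ if $\psi_j\ne0$. As
$0\le r<m$, the expression
\[
 F(S,Y)=\sum_i\alpha_iS^{r(p^i-1)/m}Y^{p^i}-\sum_j\psi_jS^{(j-r)/m}
\]
is a polynomial, and the last identity in \eqref{eq:identity} becomes
\begin{equation}\label{eq:main}
 h=X^rF(T,W)\qquad\text{in }k(x)[y].
\end{equation}

\subsection{The fixed field}

\begin{theorem}\label{thm:fixed}
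In $H$ we have $H^G=k(T,W)$ and $F(T,W)=0$. The polynomial $F$ is absolutely irreducible,
and the affine curve $F=0$ is smooth.
\end{theorem}

\begin{proof}
The relation follows from \eqref{eq:main}. Adjoin $X$, $x$ and $y$ to $k(T,W)$ in turn. By
\eqref{eq:generators} and \eqref{eq:identity}, these steps have degrees at most $m$, $N$
and $|\Delta|$. Hence $[H:k(T,W)]\le|G|$, and the inclusion $k(T,W)\subseteq H^G$ is an
equality.

The curve is smooth because $\partial F/\partial Y=\alpha_0\in k^*$. For the same reason,
every nonconstant factor of $F$ in $\bar k[S,Y]$ involves $Y$. Now $T$ is a nonconstant
polynomial in $x$, and $W$ has positive degree in $y$. By \eqref{eq:main}, a proper
factorization of $F$ would therefore give a proper factorization of $h$ in
$\bar k(x)[y]$, and there is none.
\end{proof}

\begin{corollary}\label{cor:p}
If $G$ is a $p$-group, then $(T,W)=(X_0,Z_0)$ and $F=A_\Delta(Y)-\Psi(S)$, with $\Psi$
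$\F_p$-quadratic. Up to isomorphism, these models give the fixed fields of all
$p$-subgroups of $A$.
\end{corollary}

\begin{proof}
Here $m=1$, $r=0$ and $\Theta(x)=-\lambda(-x,x)$. By Proposition~\ref{prop:invariant}(2),
the polynomial $\Psi(B_V(x))=x^{q+1}-A_\Delta(\Theta(x))$ is $\F_p$-quadratic. Hence
$\partial\Psi(B_V(s),B_V(t))$ is biadditive. The map $B_V\colon\bar k\to\bar k$ is additive
and surjective, so $\partial\Psi$ is biadditive, and Lemma~\ref{lem:polar} applies.
Finally, $A(P_\infty)$ has index $q^3+1$ in $A$. By Sylow's theorem it contains a conjugate
of every $p$-subgroup of $A$, and conjugate groups have isomorphic fixed fields.
\end{proof}

Theorem~\ref{thm:fixed} and Corollary~\ref{cor:p} together prove Theorem~A.

\section{A genus-two subfield for \texorpdfstring{$q=27$}{q=27}}
\label{sec:27}

\subsection{The subfield and its automorphisms}

Let $q=27$. As in \cite[Section~7]{MW}, let $\Delta$ be the set of roots of $t^9-t^3+t$, so
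that $A_\Delta(t)=t^3+t$, and take the group
\[
 U=\{[1,b,-b^2+\delta]:b\in\F_3,\ \delta\in\Delta\}
\]
of order $27$. Then $\lambda(s,x)=sB_\Delta(x)-s^2$, and Corollary~\ref{cor:p} gives
$H^U=k(X,Z)$ with
\[
 X=x^3-x,\qquad Z=B_\Delta(y)-x^{10}+x^4+x^2,\qquad Z^3+Z=X^2-X^{10}.
\]
This equation has the automorphism $(X,Z)\mapsto(\zeta X,-Z)$ of order four, where
$\zeta^2=-1$. Its fixed field $D$ is generated by $t=Z/X^2$ and $X^4$, since adjoining $X$
to these invariants gives $H^U$ and has degree at most four. With $v=X^4-t^3$ we obtain
\[
 D=k(t,v),\qquad v^2=t^6-t+1.
\]
The sextic has derivative $-1$, so $D$ has genus two. By construction $H/D$ is separable
of degree $27\cdot4=108$.

\begin{lemma}\label{lem:aut}
The group $\Aut(D)$ has order two.
\end{lemma}

\begin{proof}
The regular differentials are spanned by $dt/v=dv$ and
$t\,dt/v=v^{-3}(t^7-t^2+t)\,dt$. The second is not exact, because of the term $t^2$. So
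every automorphism preserves the line $k\,dv$, and hence the divisor of $dv$, which is the
pole divisor of $t$. It therefore acts by $t\mapsto\alpha t+\beta$, and it takes $t^6-t+1$
to a scalar multiple of itself. The coefficient of $t^3$ gives $\beta=0$, and the last two
coefficients then give $\alpha=1$.
\end{proof}

\subsection{Excluding Galois quotients}

Since $3\nmid28$, we may identify $A$ with the matrix group $\SU(3,27)$, whose order is
prime to $5$. It acts on the projective plane and is transitive on the rational points of
the Hermitian curve, which has genus $351$. A nontrivial $3$-subgroup fixes exactly one
point of the curve, and that point is rational, since $[1,b,c]\ne1$ fixes only $P_\infty$.

We use two published formulas. First, for $G\le A(P_\infty)$, in the notation of
Section~\ref{sec:data} and with $\ell=\gcd(m,q+1)$,
\begin{equation}\label{eq:genus}
 2m\,g(H^G)=\Bigl(\frac q{|\Delta|}-1\Bigr)\Bigl(\frac qN+1-\ell\Bigr)
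\end{equation}
\cite[(3.8) and Theorem~4.4]{GSX}. Second, the different of $H/H^J$ has degree
$\sum_{1\ne\sigma\in J}i(\sigma)$, with the following values
\cite[Lemma~2.2 and Theorem~2.7]{MZ}.
\begin{enumerate}
\item If $\sigma$ is a homology, then $i(\sigma)=28$. Its order divides $28$ and its centre
is a rational point off the curve. Every involution is a homology.
\item Any other $\sigma$ of order prime to $3$ fixes exactly three points of the plane, and
$0\le i(\sigma)\le3$. The value is $0$ if they form a rational self-polar triangle, and $3$
if they are not rational.
\item If $3$ divides the order of $\sigma$, then $i(\sigma)>0$. The value is $2$ if $\sigma$
has order $3$ and is not an elation.
\end{enumerate}

\begin{theorem}\label{thm:27}
There is no subgroup $J\le A$ with $H^J\simeq D$.
\end{theorem}

\begin{proof}
Suppose that there is one. The Hurwitz formula, and the embedding of $N_A(J)/J$ in
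$\Aut(D)$, give
\begin{equation}\label{eq:RH}
 700=2|J|+\sum_{1\ne\sigma\in J}i(\sigma),\qquad [N_A(J):J]\le2.
\end{equation}

\smallskip
\emph{Case 1: $J$ fixes a rational point of the curve.}
We may assume that $J\le A(P_\infty)$. Then \eqref{eq:genus} reads $4m=w(\nu+1-\ell)$, where
$w\in\{2,8,26\}$ and $\nu=27/N$. As $3\nmid w$, the number $\nu$ is an integer. If $\nu=1$,
then $\ell=1$ and $m=2$, contrary to $\ell=\gcd(m,28)$. So $3\mid\nu$, and $3\nmid m$ forces
$\ell\not\equiv1\pmod3$. Thus $\ell\in\{2,14\}$, and $4m$ has $2$-adic valuation $3$. But
both $w$ and $\nu+1-\ell$ now lie in $\{2,8,14,26\}$, so their product has even valuation.

\smallskip
\emph{Case 2: $J$ fixes a rational point off the curve.}
The homologies with this centre form, with the identity, a cyclic group $C$ of order $28$
commuting with $J$. Their fixed points on the curve form a set $\Omega$ of $28$ rational
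points, and $H^C$ is rational. Hence $C\not\le J$, and \eqref{eq:RH} gives $|J\cap C|=14$.
Write $|J|=14n$. The $13$ homologies in $J\cap C$ give $700\ge28n+13\cdot28$. So $n\le12$,
with strict inequality if $3\mid n$. If $n\in\{3,6,9\}$, then $J/(J\cap C)$ has a normal
Sylow $3$-subgroup, hence so does $J$, and we are in Case~1. Thus $3\nmid n$.

For $P\in\Omega$, the stabilizer $J_PC$ of $P$ in $JC$ has order prime to $3$, so it is
cyclic of order dividing $q^2-1=8\cdot7\cdot13$. Its subgroup of order $4$ lies in $C$, and
so not in $J$. Since $n<13$, it follows that $|J_P|=14$. Hence $\Omega$ consists of $28/n$
orbits of $J$. Their images are fixed by the involution of $H^J$ induced by $C$. This
involution has a rational fixed field, so it has exactly six fixed points over $\bar k$.
Therefore $28/n\le6$, and $n=7$. But then every $2$-element of $JC$ lies in $C$. A point
above one of the six is fixed by a $2$-element of $JC\setminus J$, so it lies in $\Omega$.
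This leaves only four fixed points, a contradiction.

\smallskip
\emph{Case 3: $J$ fixes no rational point of the plane.}
Let $M$ be a minimal normal subgroup of $J$. The only nonabelian simple group of order at
most $350$ and prime to $5$ is $\PSL(2,7)$. It has $21$ involutions, and
$2\cdot168+21\cdot28>700$. So $M$ is elementary abelian. It is not a $3$-group, since $J$
would then fix a rational point of the curve. Hence $M$ is diagonalizable over $\bar k$.
It has three distinct weights, since otherwise its unique one-dimensional weight space
would be a rational point fixed by $J$.

Thus $J$ permutes the vertices of a triangle; let $K$ be the kernel of this action. An
element permuting the vertices cyclically has scalar cube and a cubic minimal polynomial.
So it has order $3$, is not an elation, and contributes $2$ to \eqref{eq:RH}. Since $M$ is
unitary, $\pi\colon\chi\mapsto\chi^{-q}$ permutes its weights. The permutation $\pi$
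commutes with $J$, and $\pi^2$ gives the action of the Frobenius of $k$ on the vertices.
It is not a transposition, since the remaining vertex would be rational and fixed by $J$.

Suppose that $\pi$ is a $3$-cycle. Then $[J:K]\in\{1,3\}$ and no vertex is rational, so
$i=3$ on $K\setminus\{1\}$. Now \eqref{eq:RH} gives $703=4|J|+|K|$, which is $5|K|$ or
$13|K|$. This is impossible, as $703=19\cdot37$.

Hence $\pi=1$. The triangle is then rational and self-polar, and $J$ is transitive on its
vertices. Let $d\mid28$ be the order of the group of homologies in $K$ centred at one
vertex. Equation \eqref{eq:RH} becomes
\[
 700=2|J|+4|K|+84(d-1)+\Sigma,
\]
where $\Sigma$ is the contribution of the elements inducing transpositions. If $[J:K]=3$,
then $700=10|K|+84(d-1)$. This gives $d\equiv1\pmod5$, so $d=1$ and $|K|=70$, although
$5\nmid|A|$.

So $[J:K]=6$. If $\diag(\alpha,\alpha',\alpha'')\in K$, then its product with its conjugate
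$\diag(\alpha,\alpha'',\alpha')$ is $\diag(\alpha^2,\alpha^{-1},\alpha^{-1})$, whence
$\alpha^d=1$. The same holds for the other entries, so $|K|\le d^2$. Two of the homology
groups already generate a group of order $d^2$, so $|K|=d^2$. Thus
$\Sigma=700-16d^2-84(d-1)$ is a sum of $3d^2$ terms between $0$ and $28$. This forces $d=4$
and $\Sigma=192$. Since $192>3\cdot48$, one of these $48$ elements is a homology. Its
centralizer in $K$ has order $4$, so it has at least four conjugates over each of the three
transpositions. Then $\Sigma\ge12\cdot28>192$, a contradiction.
\end{proof}

In particular $H/D$ is not Galois, and Theorem~C follows.

\begin{thebibliography}{99}

\bibitem{BBTZ}
D.~Bartoli, H.~Borges, M.~Timpanella and G.~Zini,
\emph{Maximal curves with trivial automorphism group}, arXiv:2610.35788 (2026).

\bibitem{BMXY}
A.~Bassa, L.~Ma, C.~Xing and S.~L.~Yeo,
\emph{Towards a characterization of subfields of the Deligne--Lusztig function fields},
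J. Combin. Theory Ser. A \textbf{120} (2013), 1351--1371.

\bibitem{CKT}
A.~Cossidente, G.~Korchm\'aros and F.~Torres,
\emph{Curves of large genus covered by the Hermitian curve},
Comm. Algebra \textbf{28} (2000), 4707--4728.

\bibitem{CM}
R.~S.~Coulter and R.~W.~Matthews,
\emph{Planar functions and planes of Lenz--Barlotti class II},
Des. Codes Cryptogr. \textbf{10} (1997), 167--184.

\bibitem{DG}
A.~Dionigi and B.~Gatti,
\emph{Galois subcovers of the Hermitian curve in characteristic $p$ with respect to
subgroups of order $dp$ with $d\ne p$ prime}, Des. Codes Cryptogr. (2025).

\bibitem{vdE}
A.~van den Essen,
\emph{An algorithm to compute the invariant ring of a $G_a$-action on an affine variety},
J. Symbolic Comput. \textbf{16} (1993), 551--555.

\bibitem{GSX}
A.~Garcia, H.~Stichtenoth and C.~Xing,
\emph{On subfields of the Hermitian function field},
Compositio Math. \textbf{120} (2000), 137--170.

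\bibitem{GK}
B.~Gatti and G.~Korchm\'aros,
\emph{Galois subcovers of the Hermitian curve in characteristic $p$ with respect to
subgroups of order $p^2$}, Finite Fields Appl. (2024).

\bibitem{Lachaud}
G.~Lachaud,
\emph{Sommes d'Eisenstein et nombre de points de certaines courbes alg\'ebriques sur les
corps finis}, C. R. Acad. Sci. Paris S\'er. I \textbf{305} (1987), 729--732.

\bibitem{MW}
L.~Ma and Y.~Wang,
\emph{Explicit equations of Galois subfields of Hermitian function fields with respect to
decomposition groups}, arXiv:2609.19095 (2026).

\bibitem{MW2}
L.~Ma and Y.~Wang,
\emph{Explicit plane models for all Galois quotients of the Hermitian curve},
arXiv:2611.14073 (2026).

\bibitem{MZ}
M.~Montanucci and G.~Zini,
\emph{Some Ree and Suzuki curves are not Galois covered by the Hermitian curve},
Finite Fields Appl. \textbf{48} (2017), 175--195; numbering as in arXiv:1603.06706.

\bibitem{Ore}
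O.~Ore, \emph{On a special class of polynomials},
Trans. Amer. Math. Soc. \textbf{35} (1933), 559--584.

\end{thebibliography}

\end{document}
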